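\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\eps}{\varepsilon}

\title{Recognizability by spectrum of direct powers\\ of alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorshkov proved that a simple alternating group $A_n$ with $n\ne6,10$ is determined among finite groups by its set of element orders. We prove that the direct power $A_n^k$ is so determined for all $k\le(\frac18-o(1))\,n/\log n$, and that the constant $\frac18$ is best possible. We also prove that, for large $n$, the groups $A_n$ and $S_n$ are already determined by those of their element orders that are products of at most four distinct primes.
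\end{abstract}

\section{Introduction}

All groups are finite. The \emph{spectrum} $\omega(G)$ is the set of element orders of $G$, and $\pi(G)$ is the set of prime divisors of $|G|$. A group $L$ is \emph{recognizable} if $\omega(G)=\omega(L)$ implies $G\cong L$.

\subsection*{Previous results}
Gorshkov \cite{G13}, completing work of Kondrat'ev, Mazurov, Zavarnitsine, Vakula and others, proved that $A_n$ is recognizable for $n\ge5$, $n\ne6,10$. Gorshkov and Grishkov \cite{G15,GG} proved that $S_n$ is recognizable for $n>10$. The recognition problem is now solved for all simple groups \cite{GSV}. Gorshkov and Staroletov \cite{GS} studied groups with the same prime graph as $A_n$ or $S_n$, but this weaker invariant does not in general determine the group.

Much less is known about direct powers. Some direct squares, including those of the small Ree groups and of almost all Suzuki groups, are recognizable; see \cite{WVGZ,LMVW} and the references there. For arbitrary powers, the best result I know is that of Yang, Gorshkov, Staroletov and Vasil'ev \cite{YGSV}: for $n$ a power of $2$, the group $\mathrm{PSL}_n(2)^k$ is recognizable if $n\ge56k^2$, and is not if $n<2k$. I know of no earlier proof that any $A_n^k$ with $k\ge2$ is recognizable.

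\subsection*{New results}

\begin{theorem}\label{main}
For every $\eps>0$ the following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] If $1\le k\le(\frac18-\eps)\,n/\log n$, then $A_n^k$ is recognizable. Moreover, if $G$ merely has the same squarefree element orders as $A_n^k$, then $A_n^k\le G\le\Aut(A_n^k)$ up to isomorphism.
\item[(b)] If $n$ is even and $k\ge(\frac18+\eps)\,n/\log n$, then $\omega(A_n^k)=\omega(A_n^{k-1}\times A_{n-1})$. For $n$ of either parity, if $k\ge(\frac29+\eps)\,n/\log n$, then $\omega(A_n^k)=\omega(A_n^k\times C_3)$. In both cases $A_n^k$ is not recognizable.
\end{enumerate}
\end{theorem}

Thus Gorshkov's theorem extends from $k=1$ to a range of $k$ that is asymptotically exact for even $n$. For odd $n$ the order of magnitude is exact, but I do not determine the constant, which lies between $\frac18$ and $\frac29$. For $k\ge2$, squarefree orders alone cannot force $G\cong A_n^k$, because adjoining an automorphism that swaps two factors creates no new squarefree order \cite{LR}. For $k=1$ much less than that is enough.

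\begin{theorem}\label{four}
Let $n$ be sufficiently large and let $L$ be $A_n$ or $S_n$. If $\omega(G)$ and $\omega(L)$ contain the same products of at most four distinct primes, then $G\cong L$.
\end{theorem}

Here four cannot be replaced by two: if $n$ is odd and $n$, $n-4$ are composite, then $A_n$ and $A_{n-1}$ have the same prime graph. Replacing four by three would imply, by comparing the same two groups, that for every large even $n$ one of $n$, $n-4$ is a sum of two primes. In neither theorem is the lower bound on $n$ made explicit.

Several ideas come from earlier work. From \cite{YGSV} I take the use of bounds for solvable groups, the rigid pairing of primes, and the lifting of primes one factor at a time. Covers of alternating groups were treated by means of fixed vectors in \cite{ZM}, and centralizers of long cycles are central to \cite{G13}. The main new ingredients are a structure theorem valid for $k$ of order $n/\log n$ (Section \ref{s:str}), a fixed vector lemma (Section \ref{s:fix}), and an asymptotically optimal packing of primes (Section \ref{s:primes}).

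\section{Preliminaries}

A set $F$ of primes is a \emph{face} of $G$ if $G$ has an element of order $\prod F$. The faces form the prime simplicial complex studied in \cite{LR}. We write $\sum F$ for the sum of the members of $F$. A face of a section of $G$ is a face of $G$. If $K\le H$ are normal in $G$, then a face of $G$ containing no prime divisor of $|K|\,|G:H|$ is a face of $H/K$.

Let $w(d)$ be the sum of the maximal prime-power divisors of $d$, increased by $2$ if $d$ is even. It is well known that $d\in\omega(A_m)$ if and only if $w(d)\le m$. Hence $d\in\omega(A_{m_1}\times\dots\times A_{m_k})$ if and only if $d=d_1\cdots d_k$ with the $d_i$ pairwise coprime and $w(d_i)\le m_i$. In particular, a set of odd primes is a face of this group exactly when it can be distributed into $k$ \emph{bins} with sums at most $m_1,\dots,m_k$.

We use the classification of finite simple groups, standard facts on groups of Lie type \cite{MT} and on coprime action \cite{Asch}, the prime number theorem in progressions, and the following published results.

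\begin{itemize}
\item[(R1)] (Keller \cite{Kel}; see also \cite{JK}.) For every $\eta>0$ there is $c$ with the following property. If every face of a solvable group $X$ has size at most $k$, then $|\pi(X)|\le(4+\eta)k+c$.

\item[(R2)] (Stewart \cite{St}.) There is an absolute constant $e_0$ such that, for every prime $u$ and every $e>e_0$, the number $u^e-1$ has a prime divisor greater than $e\exp(\log e/(104\log\log e))$.

\item[(R3)] (Hall--Higman, Shult; see \cite[(36.2)]{Asch}.) Let $p,r,s$ be distinct primes, with $r$ odd and not a Fermat prime. Let $x$, of order $r$, act nontrivially on an $s$-group $Q$. Then $x$ has a nonzero fixed vector in every faithful $\mathbb F_p[Q\langle x\rangle]$-module.

\item[(R4)] (Green--Tao \cite{GT}.) Consider $s$ affine-linear forms on $\mathbb Z^d$, with fixed linear parts and constant terms $O(n)$, forming a system of complexity at most $2$. Let $\mathcal K$ be a convex body within distance $O(n)$ of the origin on which the forms are positive. The number of lattice points of $\mathcal K$ at which all the forms are prime is
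\[
\Bigl((1+o(1))\operatorname{vol}(\mathcal K)\prod_\ell\beta_\ell+o(n^d)\Bigr)(\log n)^{-s}.
\]
Here $\beta_\ell$ is $(1-1/\ell)^{-s}$ times the probability that no form vanishes modulo the prime $\ell$. The complexity condition holds if, for each form, the other forms can be split into at most three classes, none of which has the linear part of the given form in the span of its linear parts.

\item[(R5)] (Kahn's form \cite{Kahn} of the Frankl--R\"odl--Pippenger theorem.) For all $t$ and $\eta>0$ there is $\alpha>0$ with the following property. Give nonnegative weights to the edges of a $t$-uniform hypergraph. Suppose that the edges through any vertex have total weight at most $1$, and those through any two distinct vertices have total weight at most $\alpha$. Then there is a matching whose size is at least $1-\eta$ times the total weight.
\end{itemize}

We also use an elementary observation. Let $V\trianglelefteq X$ be a direct product of nonabelian simple groups, let $g\in X$, and let $S$ be a factor of $V$ whose $\langle g\rangle$-orbit has length $c$. For $v\in S$, the elements $(vg)^c$ and $vg^c$ act on $S$ in the same way. Consequently:
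\begin{itemize}
\item[($*$)] If $g^c$ induces an inner automorphism of $S$, then $v\in S$ can be chosen so that $(vg)^c$ induces any prescribed inner automorphism of $S$. This can be done simultaneously for factors lying in different orbits.
\end{itemize}

\section{The alternating composition factors}\label{s:str}

In this section $0<\eps<\frac18$ is fixed, $n$ is large, and $1\le k\le(\frac18-\eps)n/\log n$. Let $n^+$ be the least prime greater than $n$. Let $\Omega$ be the set of non-Fermat primes in $(n^+/2,n]$, and put $D=\lceil n/\log^2n\rceil$. Then $|\Omega|=(\frac12+o(1))n/\log n$.

For $\Delta\subseteq\Omega$, call a group \emph{uniform on $\Delta$} if its faces contained in $\Delta$ are exactly the subsets of $\Delta$ of size at most $k$. For example, $A_n^k$ is uniform on $\Omega$.

\begin{lemma}\label{lie}
Let $S$ be a simple group of Lie type with $\pi(S)\subseteq[2,n]$, and let $\Delta\subseteq\Omega$ meet $\pi(S)$. Then $\Out S$ is an $\Omega'$-group. Moreover, there is $R\subseteq\Delta$ with $|R|\le D$ such that $\pi(C_S(y))$ meets $R$ for every $(\Delta\setminus R)$-element $y\in S$.
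\end{lemma}

\begin{proof}
Since $n$ is large, $S=\hat S/Z(\hat S)$, where $\hat S$ is the simply connected group of the same type. Let $d$ be the rank of the underlying algebraic group. Let $q=u^f$, with $u$ prime, be the field parameter, taken to be an integer also for Suzuki and Ree groups.

The order formulas show that $u^e-1$ divides $|\hat S|$ for some $e\ge fd/4$. As $\pi(\hat S)=\pi(S)$, (R2) gives $e\le n/\log^3n$. The prime divisors of $|\Out S|$ and $|Z(\hat S)|$ are at most $\max(3,f,d+1)$, so they are not in $\Omega$.

There is a list of at most $2d+O(1)$ integers such that the order of every maximal torus of $\hat S$ is a product of members of the list. For classical groups take the cyclotomic values $\Phi_i(q)$ with $i\le2d+2$. For the other groups take the torus orders themselves. Form $R$ by choosing one prime divisor in $\Delta$ from each member of the list that has one, and adding $u$ if $u\in\Delta$. Then $|R|\le D$.

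A nontrivial $(\Delta\setminus R)$-element $y$ is semisimple, so it lies in the image of a maximal torus $T$. Since $\pi(T)$ meets $\Delta$, it meets $R$. Hence so does $\pi(C_S(y))$. For $y=1$, take $r\in\pi(S)\cap\Delta$. Either $r\in R$, or the previous case applies to an element of order $r$. In both cases $\pi(S)$ meets $R$.
\end{proof}

\begin{lemma}\label{bottom}
Let $\pi(X)\subseteq[2,n]$, and let $X$ be uniform on $\Delta\subseteq\Omega$, where $|\Delta|\ge k+D$. Let $V$ be a nonabelian minimal normal subgroup of $X$ such that $\pi(V)$ meets $\Delta$. Then $V\cong A_m^l$ with $n/2<m<n^+$ and $l\le k$, and $V\times X/V$ is uniform on $\Delta$.
\end{lemma}

\begin{proof}
Write $V\cong S^l$ with $S$ simple. As $n$ is large, $S$ is alternating or of Lie type. In either case $\Out S$ is a $\Delta'$-group. Let $F\subseteq\Delta$ have size $k$, and let $x\in X$ have order $\prod F$. If a factor of $V$ has $\langle x\rangle$-orbit of length $c$, then $x^c$ acts on it as some $F$-element $y\in S$. So $C_V(x)$ contains a diagonal copy of $C_S(y)$. Uniformity gives
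\begin{equation}\label{cent}
\pi(C_S(y))\cap\Delta\subseteq F.
\end{equation}
If $S$ is of Lie type, choosing $F$ disjoint from the set $R$ of Lemma \ref{lie} contradicts \eqref{cent}. So $S=A_m$, and $n/2<m<n^+$.

By \eqref{cent}, no such $F$ is disjoint from $\pi(S)$, since then $y=1$. Hence $\pi(S)\cap\Delta$ contains two distinct primes $q_1,q_2$. Now choose $F$ to avoid $q_1$ and $q_2$.

Suppose that some $r\in F$ divides the length of an $\langle x\rangle$-orbit on the factors. This orbit splits into $r\ge3$ orbits of $x'=x^r$, permuted cyclically by $x$. Let $U$ be the product of the factors in two of them. The subgroup $\langle x'\rangle\cap U$ lies in every $\langle x\rangle$-conjugate of $U$, so it is trivial. Hence every element of $Ux'$ has order divisible by $|x'|$. By ($*$), some element of $Ux'$ also has order divisible by $q_1q_2$. This gives the face $(F\setminus\{r\})\cup\{q_1,q_2\}$ of size $k+1$, a contradiction.

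So $x$ normalizes every factor, and $x=v_1\cdots v_lz$ with $v_i$ in the $i$th factor and $z\in C_X(V)$. As $m<n^+$, each $v_i$ is trivial or has prime order belonging to $F$. If $l>k$, some $v_i$ can be deleted without changing the order of $x$. Replacing it by an element of order $q_1$ gives a face of size $k+1$ in $\Delta$. Thus $l\le k$.

Now $\Out V\cong C_2\wr S_l$ is a $\Delta'$-group. So each of $X$ and $V\times X/V$ has a normal subgroup isomorphic to $V\times C_X(V)$ whose quotient is a $\Delta'$-group. These two groups therefore have the same faces in $\Delta$.
\end{proof}

\begin{proposition}\label{structure}
Let $\pi(G)\subseteq[2,n]$, and let $G$ be uniform on $\Omega$. There are normal subgroups $K\le H$ of $G$ and a set $\Delta=\{r_1>r_2>\cdots\}\subseteq\Omega$ of size at least $k+D$ such that:
\begin{enumerate}
\item[(i)] $H/K\cong A_{m_1}\times\dots\times A_{m_k}$ with $m_i\ge r_i$, and $C_{G/K}(H/K)=1$;
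\item[(ii)] every prime divisor of $|G:H|$ is at most $\max(2,k)$;
\item[(iii)] $K$ is a $\Delta'$-group, and if $K$ is an $\Omega'$-group then $\Delta=\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a chief series $1=N_0<\dots<N_s=G$, with factors $V_i=N_i/N_{i-1}$. Let $\Delta_i$ consist of the primes of $\Omega$ that do not divide the order of any abelian factor among $V_1,\dots,V_i$. Let $j$ be the largest index with $|\Delta_j|\ge k+D$, and put $\Delta=\Delta_j$. Let $I$ be the set of $i\le j$ for which $\pi(V_i)$ meets $\Delta$. These factors are nonabelian. For $0\le i\le j$ put
\[
X_i=\Bigl(\prod_{h\in I,\ h\le i}V_h\Bigr)\times G/N_i .
\]
By induction, every $X_i$ is uniform on $\Delta$. Indeed, if $i\notin I$, then $X_i$ is the quotient of $X_{i-1}$ by a $\Delta'$-group. If $i\in I$, apply Lemma \ref{bottom} to $V_i\trianglelefteq X_{i-1}$. The lemma also shows that each $V_i$ with $i\in I$ is a product of at most $k$ alternating groups.

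Let $K$ be the kernel of $G\to\prod_{i\in I}\Aut V_i$, and let $H$ be the preimage of $\prod_{i\in I}\Inn V_i$. Then (ii) holds. In particular, no $V_i$ with $i\in I$ is a section of $G/H$, so $H$ covers these chief factors. On the other hand, $K$ centralizes them and so avoids them. Comparing orders shows that $H/K$ is the whole of $\prod_{i\in I}\Inn V_i$. It follows that $C_{G/K}(H/K)=1$. Also $M=K\cap N_j$ is a $\Delta'$-group.

We claim that $j=s$. Otherwise $|\Delta|=k+D$. For each $p\in\Omega\setminus\Delta$, the group $C_p$ is a composition factor of $N_j$ but not of $G/K$. So it is a composition factor of $M$. Choose $x\in G$ whose order is a product of $k$ distinct primes of $\Delta$. It acts coprimely on $M$.

There is an $x$-invariant solvable subgroup $M_0\le M$ whose order is divisible by the order of each abelian composition factor of $M$. To see this, use induction on $|M|$ and take a minimal $x$-invariant normal subgroup $U$. If $U$ is abelian, pass to $M/U$ and take a preimage. Otherwise pass to $N_M(P)$, where $P\ne1$ is an $x$-invariant Sylow subgroup of $U$. This is a proper subgroup, and it maps onto $M/U$ by the Frattini argument.

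A Hall $\Omega$-subgroup of the solvable group $M_0\langle x\rangle$ has order divisible by at least $|\Omega\setminus\Delta|+k=|\Omega|-D$ primes. Its faces have size at most $k$. By (R1),
\[
(\tfrac12+o(1))\frac n{\log n}\le(4+\eps)k+O(1)\le(\tfrac12-3\eps)\frac n{\log n}+O(1),
\]
which is false for large $n$.

So $j=s$. Then $K=M$, and (iii) follows because $G/K$ has no abelian composition factor of order in $\Omega$. The group $H/K\cong X_s$ is uniform on $\Delta$. Each of its simple factors is alternating, of degree at least $\min\Delta$ and less than $n^+$. An element of order $r_1\cdots r_k$ needs $k$ different factors, of degrees $m_i\ge r_i$. Any further factor would make $\{r_1,\dots,r_k,\min\Delta\}$ a face. This proves (i).
\end{proof}

\section{Fixed vectors}\label{s:fix}

Let $\tilde A_m$ be a central extension of $A_m$ by a group of order at most $2$. We identify a permutation of odd order with its unique lift of odd order. This identification respects powers, conjugation and commuting.

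\begin{lemma}\label{fixed}
There is an absolute constant $c_0>5$ with the following property. Let $V\ne0$ be a finite-dimensional $\tilde A_m$-module in characteristic $p$. Let $x=x_1\cdots x_t$ be a product of disjoint cycles of distinct prime lengths $q_i\ge c_0$, all different from $p$. Then $C_V(x)\neq0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $t=1$ and $m\ge q_1+5$;
\item[(b)] $t\in\{3,4\}$, $m=q_1+\dots+q_t$, and $\tilde A_m=A_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed, that $m=q_1+5$ in (a), and that $q_1$ is the largest length. Then $q_1\ge m/4$. Choose $\ell\in\{3,5\}$ different from $p$, and a primitive $\ell$th root of unity $\zeta$.

For an $\ell$-cycle $c$, let $e_c=\ell^{-1}\sum_i\zeta^{-i}c^i$ be the projection onto its $\zeta$-eigenspace. For a family $\mathcal C$ of disjoint $\ell$-cycles put $e_{\mathcal C}=\prod_{c\in\mathcal C}e_c$. Let $a$ be the largest size of a family with $e_{\mathcal C}V\ne0$. Families of the same size that fix at least two points are conjugate. So $e_{\mathcal C}V\ne0$ whenever $|\mathcal C|\le\min(a,m/100)$.

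We use the following criterion. If $0\ne v\in e_{\mathcal C}V$, and $e_{\mathcal C}gv=0$ for all $g\ne1$ in a subgroup $X$, then $\sum_{g\in X}gv$ is a nonzero $X$-fixed vector. Indeed, $e_{\mathcal C}$ maps it to $v$.

\smallskip
\emph{Case 1: $a\ge m/100$.} On the support of each $x_i$ we construct $O(\sqrt m)$ disjoint $\ell$-cycles such that, for every $1\ne g\in\langle x_i\rangle$, two of them satisfy $gcg^{-1}=(c')^{-1}$.

Identify the support with $\mathbb Z/q$, where $q=q_i$, so that $x_i$ is translation by $1$. By symmetry in $c$ and $c'$, it suffices to treat translations by $d$ with $1\le d<q/2$. Let $M$ be a power of $2$ with $\sqrt q\le M<2\sqrt q$, and put $\sigma_u=(u,u+1,\dots,u+\ell-1)$. Take the cycles
\[
\sigma_{\ell j}\quad(0\le j<M),\qquad \sigma_{-Mj'}^{-1}\quad(1\le j'\le q/(2M)).
\]
They are disjoint when $q$ is large. Every $d$ with $\ell M\le d<q/2$ equals $\ell j+Mj'$ for some such $j,j'$, so these $d$ are dealt with. For each $d<\ell M$, add two cycles $(z_1,\dots,z_\ell)$ and $(z_1+d,\dots,z_\ell+d)^{-1}$ on unused points. They can be chosen greedily, since only $O(\sqrt q)$ points are ever used.

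Let $\mathcal C$ be the union of these $t$ families. For large $c_0$ we have $|\mathcal C|\le m/100$, so there is $0\ne v\in e_{\mathcal C}V$. For $1\ne g\in\langle x\rangle$, the vector $gv$ is a $\zeta^{-1}$-eigenvector of some $c'\in\mathcal C$. So $e_{\mathcal C}gv=0$, and the criterion applies.

\smallskip
From now on $a<m/100$. Let $\mathcal C$ be any family of size $a$, with support $B$. By maximality of $a$, every $\ell$-cycle disjoint from $B$ acts trivially on $e_{\mathcal C}V$. These cycles generate a subgroup mapping onto the alternating group of the complement of $B$. Hence
\begin{equation}\label{triv}
\text{every permutation of odd order disjoint from $B$ acts trivially on $e_{\mathcal C}V\ne0$.}
\end{equation}
This proves the lemma if $a=0$. It also proves (a) if $a=1$, since we can take $B$ disjoint from the support of $x$.

\smallskip
\emph{Case 2: $2\le a<m/100$.} Identify the support of $x_1$ with $\mathbb Z/q$ as above, where $q=q_1$. Put $L=2\ell^2+a\ell$. Choose $\mathcal C$ with supports
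\[
B_1=[0,\ell),\qquad B_2=\{L,L+\ell,\dots,L+(\ell-1)\ell\},\qquad B_3\cup\dots\cup B_a=[2\ell^2,L-2\ell).
\]
As $a\ell<q/5$, we have $B\subseteq[0,q/2)$. So for $0<|d|<q/2$ the intersection $B\cap(B+d)$ can be computed in $\mathbb Z$. The set $B+d$ misses $B_1$ if $d\ge\ell$ or $-\ell^2<d\le-\ell$. It misses $B_2$ if $0<|d|<\ell$ or $d\le-\ell^2$.

Let $0\ne v\in e_{\mathcal C}V$ and $1\ne g\in\langle x_1\rangle$. By \eqref{triv}, some member of $\mathcal C$ fixes $gv$, so $e_{\mathcal C}gv=0$. Thus $\sum_{g\in\langle x_1\rangle}gv$ is nonzero and fixed by $x_1$. By \eqref{triv} it is also fixed by $x_2,\dots,x_t$.

\smallskip
\emph{Case 3: $a=1$, and (b) holds.} For a set $Y$ of points, let $C(Y)$ be the fixed space of the alternating group on the complement of $Y$. Its dimension depends only on $|Y|$; call it $f(|Y|)$. Let $Y_i$ be the support of $x_i$, and put $V_i=[V,x_i]$. Since $A_m$ is simple and acts nontrivially, $V_i\ne0$.

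For disjoint $\ell$-cycles $c,c'$ we have $(c'-1)(c-1)V=0$. Since alternating groups of degree at least $5$ are generated by their $\ell$-cycles, it follows that $V_i\subseteq[V,\Alt(Y_i)]\subseteq C(Y_i)$. In particular, $x_j$ fixes $V_i$ pointwise for $j\ne i$.

Suppose that $C_V(x)=0$. Then $f(0)=0$ and $V=V_1\oplus\dots\oplus V_t$. The space $C(Y_1\cup Y_2)$ is fixed by $x_3,\dots,x_t$, so it lies in $V_1\oplus V_2$. Hence
\begin{equation}\label{subadd}
f(q_1+q_2)\le f(q_1)+f(q_2).
\end{equation}
If $|Y|=|Y'|=j\le m-3$ and $|Y\cap Y'|=j-1$, then
\[
C(Y)\cap C(Y')=C(Y\cap Y'),\qquad C(Y)+C(Y')\subseteq C(Y\cup Y').
\]
So the increments $\delta_j=f(j)-f(j-1)$ are nondecreasing for $j\le m-2$. This range includes $q_1+q_2$, because $t\ge3$. Inequality \eqref{subadd} says that $\sum_{j=1}^{q_1}(\delta_{q_2+j}-\delta_j)\le0$. Therefore $\delta_1=\dots=\delta_{q_2+1}$, and $q_2f(1)=f(q_2)>0$.

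Thus $A_{m-1}$ has a nonzero fixed vector, and there is a nonzero homomorphism from the natural permutation module to $V$. The characteristic vector of $Y_1$ generates the permutation module: differences of its translates span the sum-zero submodule, and its coordinate sum $q_1$ is nonzero in the field. So its image in $V$ is nonzero. That image is fixed by $x$, a contradiction.
\end{proof}

\begin{lemma}\label{lift}
Let $K\trianglelefteq H$ with $H/K\cong A_{m_1}\times\dots\times A_{m_k}$. Let $F$ be the disjoint union of sets $F_1,\dots,F_k$ of primes that are at least $c_0$ and do not divide $|K|$.
\begin{enumerate}
\item[(a)] Suppose that $F$ contains no Fermat prime and that $\sum F_i\le m_i-5$ for all $i$. Then $F\cup\{p\}$ is a face of $H$ for every $p\in\pi(K)$.
\item[(b)] Suppose that $K\ne1$, and that $|F_i|\in\{3,4\}$ and $\sum F_i\le m_i$ for all $i$. Then $F\cup\{p\}$ is a face of $H$ for some $p\in\pi(K)$.
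\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $|F|$, the case $F=\varnothing$ being clear. By the Frattini argument we may assume that a Sylow $p$-subgroup $P$ of $K$ is normal in $H$. Put $V=\{v\in Z(P):v^p=1\}$. Say $r\in F_1$. Let $H_1$ be the preimage of $A_{m_1}$, and let $x\in H_1$ be an element of order $r$ mapping to an $r$-cycle.

Suppose that $C_V(x)$ is trivial, and use bars for images in $\mathrm{GL}(V)$. Then $\bar K$ is a $\{p,r\}'$-group and $\bar x\notin\bar K$, so $\bar H_1/\bar K\cong A_{m_1}$. By (R3), $\bar x$ centralizes every $\bar x$-invariant Sylow subgroup of $\bar K$. Such Sylow subgroups exist for all primes, so $\bar x\in C=C_{\bar H_1}(\bar K)$. Since $C$ is normal in $\bar H_1$, it follows that $C/Z(\bar K)\cong A_{m_1}$. So $C'$ is $A_{m_1}$ or its double cover. It contains $\bar x$, because $C=C'Z(\bar K)$. This contradicts Lemma \ref{fixed}(a).

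Thus $p$ divides $|C_K(x)|$. By coprime action, $C_H(x)$ maps onto the centralizer of $xK$, which contains $A_{m_1-r}\times A_{m_2}\times\dots\times A_{m_k}$. Apply induction to the preimage of this subgroup in $C_H(x)$ and to $F\setminus\{r\}$. Multiplying the resulting element by $x$ proves (a).

(b) Choose $H_0\le H$ minimal subject to $H_0K=H$ and $K_0=H_0\cap K\ne1$. By the Frattini argument, every Sylow subgroup of $K_0$ is normal. So for $p\in\pi(K_0)$, the group $V=K_0/K_0'K_0^p$ is a nonzero $\mathbb F_p[H/K]$-module.

Let $y_i\in A_{m_i}$ have one cycle of each length in $F_i$ and fix the other points. By Lemma \ref{fixed}(b), applied to the alternating group on the support of $y_i$, this element has a nonzero fixed vector in every nonzero $\mathbb F_pA_{m_i}$-module. So $C_V(y_1)$ is a nonzero module for the remaining factors. Continuing in this way gives $C_V(y_1\cdots y_k)\ne0$. Hence the section $H_0/K_0'K_0^p$ has an element of order $p\prod F$.
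\end{proof}

\section{Disjoint partitions of $n$ into primes}\label{s:primes}

Put $t=3$ for odd $n$ and $t=4$ for even $n$. An \emph{$n$-block} is a set of $t$ distinct odd primes with sum $n$.

\begin{proposition}\label{blocks}
Let $\delta>0$ and let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] There is an $n$-block all of whose members exceed $n/5$.
\item[(ii)] There are at least $(\frac18-\delta)n/\log n$ pairwise disjoint $n$-blocks.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a small $\gamma>0$ and a large $z$, and let $W$ be the product of the primes up to $z$. The constants in $O(\gamma)$, $O(1/z)$ and $O(z^{-1/2})$ are absolute. Other error terms may depend on $\gamma$ and $z$.

\smallskip
\emph{Residues.} We construct a probability measure $\mu$ on the tuples $b\in((\mathbb Z/W)^\times)^t$ with sum $n$ such that
\begin{equation}\label{local}
\mu(b_i=c)\le\frac4{t\,\varphi(W)}\qquad\text{for all $i$ and $c$.}
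\end{equation}
It is a product, over the primes $\ell\le z$, of measures on the solutions modulo $\ell$.

For $\ell=2$ there is exactly one solution. For odd $\ell\mid n$ take the uniform measure, whose marginals are uniform by scaling. If $\ell=t=3$ and $3\nmid n$, take the uniform measure on the permutations of $(n,n,-n)$. Its marginals are at most $4/3$ times uniform.

In the remaining cases, let $N$ be the number of $(t-1)$-tuples of nonzero residues with sum $0$. Thus $N=\ell-1$ for $t=3$ and $N=(\ell-1)(\ell-2)$ for $t=4$. The number with any given nonzero sum is $N+(-1)^t$. Give a solution $b$ the positive weight
\[
1+\frac{(-1)^t}{N}\sum_{j=1}^t\mathbf 1[b_j=n].
\]
In the $i$th marginal, the constant term contributes $N+(-1)^t$ at each nonzero $c\ne n$, and $N$ at $c=n$. The term $j=i$ cancels this discrepancy. Each term $j\ne i$ contributes a constant, by scaling the coordinates other than $b_j$. After normalization the marginals are therefore uniform. This proves \eqref{local}.

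\smallskip
\emph{Sizes.} Let $\mathcal B$ be the convex set of points
\[
(\theta+u,\ \theta-u,\ 1-2\theta)\quad(t=3),\qquad
(\theta+u,\ \theta-u,\ \tfrac12-\theta+u',\ \tfrac12-\theta-u')\quad(t=4),
\]
where $\gamma<\theta<1/t-\gamma$ and $|u|,|u'|<\gamma$. The coordinates sum to $1$. Let $v$ be the volume of $\mathcal B$, measured in any $t-1$ coordinates. Let $g_i$ be the density of the $i$th coordinate of a uniformly random point of $\mathcal B$.

Each $g_i$ is piecewise continuous and at most $(1/t-2\gamma)^{-1}$. The first two coordinates are less than $1/t$, and the others are greater than $1/t$. Hence
\begin{equation}\label{real}
g_1+\dots+g_t\le2t+O(\gamma).
\end{equation}

\emph{Counting.} Fix $b$ as above and an index $i$. Let $E_b$ be the set of prime tuples $a\in n\mathcal B$ with $a\equiv b\pmod W$. Substitute $a_j=b_j+Wy_j$ for $j<t$, and $a_t=n-a_1-\dots-a_{t-1}$. Counting $E_b$ involves $t$ forms in $t-1$ variables. Counting pairs $a,a'\in E_b$ with $a_i=a_i'$ involves $2t-1$ forms in $2t-3$ variables.

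Both systems satisfy the complexity condition in (R4), with two classes. Indeed, the relations between the linear parts are generated by $\sum a_j=0$ and $\sum a'_j=0$. For the shared form $a_i$, let one class consist of one other $a_j$ and one other $a'_j$. For any other form, let one class consist of a single unshared form from the same tuple. In each case the second class consists of the remaining forms.

For $\ell\le z$, no form vanishes modulo $\ell$. For $\ell>z$, the linear parts are pairwise independent modulo $\ell$, so $\beta_\ell=1+O(\ell^{-2})$. Put $\lambda=W/(\varphi(W)\log n)$, and write $\approx$ for equality up to a factor $1+O(1/z)+o(1)$. Then (R4) gives
\begin{gather*}
|E_b|\approx v\,(n/W)^{t-1}\lambda^t,\\
\#\{(a,a')\in E_b^2:a_i=a'_i\}\approx v^2\Bigl(\int g_i^2\Bigr)(n/W)^{2t-3}\lambda^{2t-1}.
\end{gather*}
The first formula holds, with the appropriate volume, for any fixed convex body of positive tuples with sum $1$. Only $O(n^{t-2})$ tuples have a repeated coordinate. Taking the body in which all coordinates exceed $1/5$ proves (i).

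Let $r$ range over the primes up to $n$ with $r\equiv b_i\pmod W$. Let $d(r)$ be the proportion of $a\in E_b$ with $a_i=r$. Put $\Lambda=\varphi(W)(\log n)/n$ and $h(r)=\Lambda g_i(r/n)$. Each of the three sums
\[
\sum_rd(r)^2,\qquad\sum_rd(r)h(r),\qquad\sum_rh(r)^2
\]
is $\approx\Lambda\int g_i^2$. For the first, use the two counts above. For the second, apply the first count to thin slices of $\mathcal B$ in the $i$th coordinate. For the third, use the prime number theorem in progressions. There are $(1+o(1))/\Lambda$ values of $r$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{ell1}
\sum_r|d(r)-h(r)|\le O(z^{-1/2})+o(1).
\end{equation}

\emph{Matching.} Choose $b$ according to $\mu$, and then choose $a$ uniformly in $E_b$. Call the resulting probability measure $\nu$. By \eqref{local}, \eqref{real} and \eqref{ell1}, every prime $r$ satisfies
\[
\sum_i\nu(a_i=r)\le\tau+\xi(r),
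\]
where $\tau=(8+O(\gamma))(\log n)/n$, $\xi\ge0$, and $\sum_r\xi(r)\le O(z^{-1/2})+o(1)$.

Delete the tuples with a repeated coordinate. Then, for each $r$, remove mass at most $\xi(r)$ from the tuples containing $r$, so that their remaining mass is at most $\tau$. Divide all masses by $\tau$ and forget the order of the coordinates. We obtain weights on the $n$-blocks with total weight at least
\[
\bigl(\tfrac18-O(\gamma)-O(z^{-1/2})-o(1)\bigr)\frac n{\log n},
\]
and with weight at most $1$ through each prime. Each tuple has $\nu$-mass $O(n^{1-t}\log^tn)$, and two given primes lie in $O(n^{t-3})$ tuples. So the weight through any two primes is $O(n^{-1}\log^{t-1}n)=o(1)$. For $\gamma$ small and $z$ large, (R5) now gives (ii).
\end{proof}

\section{Proofs of the theorems}

\begin{proposition}\label{degree}
Let $0<\eps<\frac18$, let $n$ be large, and let $1\le k\le(\frac18-\eps)n/\log n$. Suppose that $G$ and $A_n^k$ have the same faces consisting of at most $4k$ odd primes. Then Proposition \ref{structure} applies to $G$. In its notation, $r_k>7n/8$, every prime divisor of $|K|$ is less than $\eps n/2$, and $m_1=\dots=m_k=n$.
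\end{proposition}

\begin{proof}
The hypothesis shows that $\pi(G)\subseteq[2,n]$ and that $G$ is uniform on $\Omega$. All the faces compared below have size at most $4k$.

\smallskip
\emph{Step 1: the prime divisors of $|K|$ are less than $n/8$.} Let $p\in\pi(K)$ be odd. We have $r_{i+3}\le r_i-6\le m_i-6$. By Lemma \ref{lift}(a), the set $\{p,r_4,\dots,r_{k+3}\}$ is a face of $G$, and hence of $A_n^k$. The primes $r_i$ occupy different bins, so $p\le n-r_{k+3}<n/2$.

Thus $K$ is an $\Omega'$-group, and $\Delta=\Omega$. The prime number theorem now gives $r_{k+3}>7n/8$. Therefore $p<n/8$.

\smallskip
\emph{Step 2: they are less than $\eps n/2$.} Fix an integer $T>1/(2\eps)$ and put $h=n/(8T)$. For $0\le s<T$ define
\[
I_s=\bigl(\tfrac n2-(2s+2)h,\ \tfrac n2-(2s+1)h\bigr],\qquad
J_s=\bigl(\tfrac n2+2sh,\ \tfrac n2+(2s+1)h\bigr].
\]
Each of these intervals lies above $n/4$ and contains at least $\lceil k/T\rceil+3$ non-Fermat primes. Write $k=\sum_sk_s$ with $0\le k_s\le\lceil k/T\rceil$. Let $F^+$ consist of the $k_s$ largest non-Fermat primes of each of $I_s$ and $J_s$, for all $s$. Define $F^-$ in the same way using the smallest ones.

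Pairing primes of $I_s$ with primes of $J_s$ shows that $F^+$ is a face of $A_n^k$, and hence of $G$. By Step 1 and Proposition \ref{structure}(ii), it is a face of $H/K$. So it can be distributed into bins with sums at most $m_1,\dots,m_k$. Replace each prime by the corresponding member of $F^-$, which is smaller by at least $6$. Lemma \ref{lift}(a) shows that $F^-\cup\{p\}$ is a face of $G$, and hence of $A_n^k$, for every odd $p\in\pi(K)$.

Distribute $F^-\cup\{p\}$ into $k$ bins with sums at most $n$. Each bin contains exactly one prime from the intervals $J_s$, since these $k$ primes exceed $n/2$. Each bin then contains exactly one prime from the intervals $I_s$, since these $k$ primes exceed $n/4$. A prime of $I_s$ and a prime of $J_{s'}$ have sum greater than $n$ if $s'>s$. So $s'\le s$ in every bin. The totals of $s$ and of $s'$ over all bins are equal, so $s'=s$ in every bin. The two primes in each bin therefore have sum greater than $n-2h$. Hence $p<2h<\eps n/2$.

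\smallskip
\emph{Step 3: the degrees.} Apply Proposition \ref{blocks}(ii) with $\delta=\eps/4$. At most $(\eps/2+o(1))n/\log n$ of the resulting blocks contain a prime not exceeding $\eps n/2$. Consequently,
\begin{equation}\label{tight}
\text{there are $k$ disjoint $n$-blocks $F_1,\dots,F_k$ consisting of primes greater than $\eps n/2$.}
\end{equation}
Their union is a face of $G$, and by Step 2 it is a face of $H/K$. Hence $m_1+\dots+m_k\ge kn$.

Suppose that some $m_j>n$. Take an $(n+1)$-block $E$ whose members exceed $n/5$. They are then less than $7n/8$. The set $E\cup\{r_i:i\le k,\ i\ne j\}$ is a face of $H/K$, and hence of $A_n^k$. But each $r_i>7n/8$ needs a bin to itself, and $E$ does not fit into the one remaining bin. So $m_i\le n$ for all $i$, and therefore $m_i=n$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We may assume that $\eps<\frac18$. Suppose that $G$ and $A_n^k$ have the same faces, and apply Proposition \ref{degree}. If $K\ne1$, then Lemma \ref{lift}(b), applied to the blocks in \eqref{tight}, gives a face of $G$ with sum greater than $kn$. The group $A_n^k$ has no such face. So $K=1$, and
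\[
A_n^k=H\le G\le\Aut(A_n^k)=S_n\wr S_k .
\]

Now suppose that $\omega(G)=\omega(A_n^k)$ and $G\ne H$. Choose $g\in G$ such that $gH$ has prime order $s$.

Suppose first that $g$ permutes the factors nontrivially. Then it has an orbit of length $s$, and $g^s\in H$. Let $s^a$ be the largest power of $s$ in $\omega(A_n)$. By ($*$), some element of $Hg$ has order divisible by $s^{a+1}$, which is impossible.

So $g\in S_n^k$, and we may assume that its first coordinate is odd. Choose $2^a\in(n/6,n/3]$. By Proposition \ref{blocks}(i), there is an $(n-2^a)$-block $E$ whose members exceed $2n/15>n/8$. They are less than $7n/8$. The coset $Hg$ contains an element of the following form. Its first coordinate has cycle lengths $2^a$ and the members of $E$. For $2\le i\le k$, its $i$th coordinate is an $r_i$-cycle, multiplied by a disjoint transposition if parity requires it. There is room for the transposition, since $r_i\le r_1-2\le n-2$.

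This element has order $2^a(\prod E)\,r_2\cdots r_k$. In $A_n^k$, each of $r_2,\dots,r_k$ would need a factor to itself, because $r_i>7n/8$ and all the maximal prime-power divisors of this order exceed $n/8$. But $w(2^a\prod E)=n+2$, so the rest does not fit into the last factor. This contradiction shows that $G=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Suppose that $d_1,\dots,d_k$ are pairwise coprime and that $n-2\le w(d_i)\le n$ for all $i$. Only $O(\sqrt n)$ of them are even or not squarefree, and at most three are prime. By the standard sieve bound for sums of two primes \cite{HR}, only $O(n\log\log n/\log^2n)$ are products of two odd primes.

So $k'=k-o(n/\log n)$ of the $d_i$ are odd and squarefree with at least $t=3$ prime divisors. If $n$ is even and every $w(d_i)$ equals $n$, then by parity we may take $t=4$. The sum of $N$ distinct primes is at least $(\frac12+o(1))N^2\log N$. Hence either $k'\le n/\log^2n$, or $k'n\ge(\frac12+o(1))(tk')^2\log n$. In both cases
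\begin{equation}\label{upper}
k\le\Bigl(\frac2{t^2}+o(1)\Bigr)\frac n{\log n}.
\end{equation}

Now let $d\in\omega(A_n^k)$, and write $d=d_1\cdots d_k$ with the $d_i$ pairwise coprime and $w(d_i)\le n$. If $n$ is even and $k\ge(\frac18+\eps)n/\log n$, then \eqref{upper} with $t=4$ shows that some $w(d_i)\le n-1$. So $d\in\omega(A_n^{k-1}\times A_{n-1})$. If $k\ge(\frac29+\eps)n/\log n$, then \eqref{upper} with $t=3$ shows that some $w(d_i)\le n-3$. So $\operatorname{lcm}(d,3)\in\omega(A_n^k)$. The reverse inclusions of spectra are clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
The groups $A_n$ and $S_n$ have the same faces consisting of odd primes. So Proposition \ref{degree} applies to $G$, with $k=1$ and $\eps=1/10$.

Let $m$ be the odd number in $\{n-1,n\}$, and let $E$ be an $m$-block whose three members exceed $m/5$. They do not divide $|K|$. If $K\ne1$, then Lemma \ref{lift}(b) gives a face $E\cup\{p\}$ of $G$ of size four, with sum at least $n+1$. This is not a face of $L$. So $K=1$, and $G$ is $A_n$ or $S_n$.

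Finally, let $m'$ be the odd number in $\{n-3,n-2\}$, and let $E'$ be an $m'$-block. The four-element set $E'\cup\{2\}$ is a face of $S_n$ but not of $A_n$. Hence $G\cong L$.
\end{proof}

\end{document}
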